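\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sO}{\mathcal O}
\newcommand{\Ott}{\mathbf O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Recognizing partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a smooth complex projective variety $X$ and any set of smooth
fibrations of $X$ whose fibres are flag varieties $G/P$, of arbitrary
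types. We show that together they generate a fibre bundle, and that its
fibre is the product of a flag variety with copies of a single
non-homogeneous sevenfold, the projectivized Ottaviani bundle. This
classifies, in particular, the Fano manifolds all of whose elementary
contractions are such fibrations. The case where the fibres are $\P^1$
is due to Occhetta, Sol\'a Conde, Watanabe and Wi\'sniewski and to
Grojnowski and Shepherd-Barron. The proof uses the recent theorem of
Jiang and Li on varieties of Picard number one.
\end{abstract}

\section{Introduction}

We work over $\C$, and $X$ always denotes a smooth connected projective
variety. A \emph{flag variety} is a quotient $G/P$ of a semisimple group
by any parabolic subgroup.

A \emph{flag fibration} is a smooth surjection of projective varieties
whose fibres are flag varieties of positive dimension. Given a finite
set $\{\pi_i:X\to Y_i\}_{i\in I}$ of these, two points lie in the same
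\emph{class} if a chain of fibres joins them. We say that $X$ is
\emph{chain connected} if there is only one class.

Flag varieties are chain connected by their elementary contractions.
So is
$$\Ott=\{([x],[y])\in Q^5\times Q^5: xy=0\},$$
where $Q^5$ is the quadric of null imaginary octonions. This sevenfold
is the projectivized Ottaviani bundle \cite{Ot}, \cite{Ka1}. Both
projections are $\P^2$-bundles, but $\Aut^0(\Ott)=G_2$ is not
transitive. Call a variety \emph{standard} if it is isomorphic to
$G/P\times\Ott^k$ for some $k\ge0$.

\begin{theorem}\label{main}
For any set of flag fibrations of $X$, the classes are the fibres of a
locally trivial projective morphism $X\to\Sigma$ with standard fibre.
\end{theorem}

\begin{corollary}
Every elementary contraction of a Fano manifold $X$ is a flag fibration
if and only if $X\cong G/P\times\Ott^k$.
\end{corollary}

Indeed, in the corollary $X\to\Sigma$ contracts every extremal ray, so
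$\Sigma$ is a point.

When all fibres are $\P^1$ the theorem was proved in \cite{OSCWW} for
Fano manifolds and in \cite{GSB} in general, over any base. Larger
fibres bring a new difficulty: the splitting type of one fibration along
the lines of another can jump. Two projective bundle structures without
jumping are classified in \cite{ORSC}. Rampazzo and Zhang \cite{RZ}
allow jumping and classify roofs, where the two projective bundles have
equal rank. Kanemitsu \cite{Ka1} proved the corollary when
$\rho(X)>\dim X-6$, assuming that its hypothesis is inherited by all
successive images. Jiang and Li \cite[\S36]{JL} recover a convex variety
from its contractions. We make no assumption of convexity, and none on
the $Y_i$.

We do use the following result of their preprint, at the start of the
proof of Proposition \ref{good} and in Lemma \ref{base}.

\begin{theorem}[{\cite[Theorem 35.2]{JL}}]\label{JL}
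Let $Y$ be a smooth projective variety of Picard number one. Suppose
that some component of the normalized space of rational curves on $Y$ is
proper, covers $Y$ and consists of free curves. Then $Y$ is a flag
variety.
\end{theorem}

In contrast to \cite{GSB}, we prove nothing in positive characteristic.

We first show that two fibrations define a Cartan matrix of finite type,
by extending an argument of \cite{RZ}. This makes one of the two bases a
flag variety. If one fibration has minuscule type along the lines of the
other, then the automorphisms of its base lift and act transitively. If
neither has, we compare the varieties of lines through a point in a
fibre and in the base, and find that $X=\Ott$. Finally we pass from two
fibrations to any number.

\section{Preliminaries}

\subsection{Flag varieties and their lines}\label{lines}

Nodes are numbered as in Bourbaki. A flag variety has $H^1(T)=0$. If $G$
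is simple and adjoint then $\Aut^0(G/P)=G$, except for the
\emph{exceptional pairs} $C_m/P_1$, $B_m/P_m$ and $G_2/P_1$ \cite{De}.
For these $\Aut^0$ has type $A_{2m-1}$, $D_{m+1}$ and $B_3$, and $G$ is a
maximal connected subgroup of it. The node of an exceptional pair is
short and has coefficient at least $2$ in the highest root.

Let $F=G/P_j$ have Picard number one, with $G=\Aut^0(F)$. Let $\Phi_F$ be
the set of positive roots that involve $\alpha_j$. Their sum is
$r_F\varpi_j$, where $r_F$ is the index. The \emph{branches} of $F$ are
the components of the Dynkin diagram with $j$ deleted; there are
$b_4(F)$ of them. A branch $c$ has a node $j_c$ adjacent to $j$, a simple
group $L_c$ and a flag variety $C_c=L_c/P_{j_c}$.

We recall some facts from \cite{LM}, \cite{HM1} and \cite{HM2}. The lines
through a point form a smooth connected variety $C_F$ with
$\dim C_F=r_F-2$ and $b_2(C_F)=b_4(F)$. The cotangent line at the point
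gives an ample class $L$ on $C_F$. The group $P_j$ has one closed orbit
$C_F^0=\prod C_c$, on which it acts through $\prod L_c$. We call the lines
in this orbit \emph{special}.

\begin{itemize}
\item If $\alpha_j$ is long then $C_F=C_F^0$, each $C_c$ is an irreducible
Hermitian symmetric space, with ample generator $\eta_c$, and
$L=\sum m_c\eta_c$. Suppose there are at least two branches. Then some
$C_c$ is a projective space, and all $m_c=1$, except that $m_c=2$ for the
branch of short roots in $B_n/P_{n-1}$ and in $F_4/P_2$.
\item If $\alpha_j$ is short then $F$ is a symplectic Grassmannian
$\IG(a,2b)$ with $2\le a<b$, or $F_4/P_3$, or $F_4/P_4$. Then $C_F$ has two
orbits and is not a flag variety. In the first case it is the blow-up of
a projective space along a linear subspace, with exceptional divisor
$C_F^0$. In the second it is a non-trivial $Q^4$-bundle over $\P^1$. In
these two cases $L=\eta_1+\eta_2$, where $\eta_1,\eta_2$ are a basis of
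the Picard group and span the nef cone. The class $\eta_2$ is big. The
class $\eta_1$ defines a smooth projection to $C_1=\P^{a-1}$ or $\P^1$,
which belongs to the branch $\{1,\dots,a-1\}$ or $\{4\}$. We call this
branch the \emph{tail}.
\end{itemize}

Whenever a projection $C_F\to C_c$ is defined, it lifts each line of $F$
to a line in a fibre of $G/P_{j,j_c}\to G/P_{j_c}$. A vector bundle on
$F$ that is trivial on every line is trivial \cite{AW}. Put
$$D_F=\la\varpi_j,2\rho^\vee\ra=\sum_{\beta\in\Phi_F}\la\varpi_j,\beta^\vee\ra,
\qquad \chi_F=\chi_{\rm top}(C_F).$$
Counting torus-fixed lines shows that $\chi_F$ is the number of terms of
the sum that equal $1$. So $\chi_F\le D_F$, with equality for
Grassmannians.

If $F$ has exactly one branch, define $\delta_F$ by
$2\ch_2(T_F)=\delta_F\,c_1(\sO(1))^2$. It can be read off from
$-2K_{C_F}=(\delta_F+\dim C_F)L$; see \cite[Lemma 1.8]{JL}. Here is the
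list of these varieties. We write $S_k$ for the spinor variety $D_k/P_k$
and $\LG_k$ for $C_k/P_k$, so that $\LG_2=Q^3$.
\[
\begin{array}{c|ccccc}
 &\P^k\ (k\ge2)&Q^k\ (k\ge6\text{ even})&Q^k\ (k\ge3\text{ odd})&S_k\ (k\ge5)&\LG_k\\\hline
r&k+1&k&k&2k-2&k+1\\
\delta&k+1&k-2&k-2&4&1\\
D&k&k&k+1&\binom k2&k^2\\
\chi&k&k&k-1&\binom k2&k
\end{array}
\]
\[
\begin{array}{c|cc|ccc|ccc|cc|c}
G&\multicolumn{2}{c|}{E_6}&\multicolumn{3}{c|}{E_7}&\multicolumn{3}{c|}{E_8}&\multicolumn{2}{c|}{F_4}&G_2\\
j&1&2&1&2&7&1&2&8&1&4&2\\\hline
r&12&11&17&14&18&23&17&29&8&11&3\\
\delta&6&3&5&2&8&3&1&9&2&5&1/3\\
D&16&22&34&49&27&92&136&58&22&16&10\\
\chi&16&20&32&35&27&64&56&56&8&14&2
\end{array}
\]

By Grothendieck's theorem an $F$-bundle $W\to\P^1$ is given by a dominant
coweight $\lambda$ of $G$, its \emph{type}. Let $\Pi(\lambda)\subseteq F$
be the orbit of the base point under the centralizer of $\lambda$. It is
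the flag variety of the component of $j$ in the subdiagram where
$\lambda$ vanishes, and is a point if $\la\alpha_j,\lambda\ra>0$. Its
points give sections of $W$, which we call \emph{minimal}; they sweep
out $\P^1\times\Pi(\lambda)\subseteq W$. Put $\tau=c_1(T_{W/\P^1})/r_F$.

\begin{lemma}\label{sections}
On a minimal section
$T_{W/\P^1}\cong\bigoplus_{\beta\in\Phi_F}\sO(-\la\beta,\lambda\ra)$, and
$\tau$ has degree $-\la\varpi_j,\lambda\ra$, which is negative unless
$\lambda=0$. Every other section is numerically equivalent to a minimal
section plus a positive integral number of lines in fibres.
\end{lemma}
\begin{proof}
The first statement is given by the weights of $\lambda$ on the tangent
space. For the second, embed $W$ in the projective bundle associated to
the $j$th fundamental representation, which splits by the weights of
$\lambda$. The sections of least degree are the constant sections of the
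extreme weight space, and this space meets $F$ in $\Pi(\lambda)$.
\end{proof}

\begin{lemma}\label{reduction}
Let $G$ be simple, $Q$ a proper parabolic subgroup, $A$ a semisimple
group and $Q\to A$ a homomorphism with semisimple image $L'$. Then every
reduction of the torsor $G\times^QA\to G/Q$ to a reductive subgroup $H$
is $G$-invariant. In particular $L'\subseteq H$, up to conjugacy.
\end{lemma}
\begin{proof}
Embed the affine variety $A/H$ in an $A$-module $V$. A reduction gives a
section of $G\times^QV$. The highest weight of a non-trivial irreducible
$L'$-summand of $V$ is a positive combination of some, but not all, of
the simple roots of $G$. It is negative on a coroot adjacent to its
support, so this summand has no sections, by the Borel--Weil theorem.
\end{proof}

\subsection{Chains}\label{chains}

By \cite[\S2]{Ka2}, the classes defined by smooth projective fibrations
are the fibres of a smooth projective morphism $X\to\Sigma$. For flag
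fibrations the classes are rationally connected, so simply connected.
On a class, therefore, each $\pi_i$ has connected structure group and can
be replaced by several \emph{elementary} flag fibrations, that is, ones
whose fibre has Picard number one.

Suppose that $X$ is chain connected. The chains that start at a given
point and follow a given word in $I$ form a tower of flag bundles, a
Bott--Samelson variety. For a suitable word this tower maps onto $X$. So
$X$ has no odd rational cohomology, and $H_2(X,\Q)$ is spanned by curves
in the fibres. Also, a torsor on $X$ under a reductive group is trivial
if a faithful associated vector bundle is trivial on all rational curves
\cite{BdS}.

Kanemitsu \cite[Theorem 2.6]{Ka1} proves that a Fano sevenfold of Picard
number two, whose two contractions are flag fibrations over flag
varieties and one of which has fibre $\P^2$, is a product or is $\Ott$.
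A small deformation of $\Ott$ keeps its two fibrations and so is
isomorphic to $\Ott$. Since Fano manifolds are unobstructed, standard
varieties have $H^1(T)=0$.

Hence Theorem \ref{main} amounts to the statement that a chain connected
variety is standard.

\medskip\noindent
{\bf From now on $X$ is chain connected by distinct elementary flag
fibrations, and we assume by induction that Theorem \ref{main} holds
whenever the classes have dimension less than $\dim X$.}

\section{The Cartan matrix}

Until Section \ref{many} there are exactly two fibrations. Their fibres
are $F_1=G_1/P_i$ and $F_2=G_2/P_j$, where $G_\nu=\Aut^0(F_\nu)$. (The
context will distinguish these names from Dynkin types.) Let $T_\nu$ be
the relative tangent bundle of $\pi_\nu$, let
$\tau_\nu=c_1(T_\nu)/r_{F_\nu}$, and let $\ell_\nu$ denote a line in a
fibre of $\pi_\nu$.

We have $\rho(X)=2$. Let $H_\nu$ be the pull-back of an ample
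$\Q$-divisor on $Y_\nu$, normalized by $H_1.\ell_2=H_2.\ell_1=1$. Then
$$\tau_1=H_2-sH_1,\qquad \tau_2=H_1-tH_2$$
for some $s,t\in\Q$. The matrix $(\tau_\mu.\ell_\nu)$ plays the part of
the Cartan matrix.

A line $\ell_2$ is a section of the $F_1$-bundle pulled back to it. This
section is minimal, because $H_2$ is nef and vanishes on it. So if
$\lambda_1=\lambda_1(\ell_2)$ is the type of that bundle then
$s=\la\varpi_i,\lambda_1\ra\ge0$. In the same way
$t=\la\varpi_j,\lambda_2(\ell_1)\ra\ge0$. The minimal sections are exactly
the lifts of $\ell_2\to Y_1$ to lines in fibres of $\pi_2$.

\begin{lemma}\label{product}
If $s=0$ or $t=0$ then $X=F_1\times F_2$.
\end{lemma}
\begin{proof}
If $s=0$ then $\tau_1$ is nef. By Lemma \ref{sections}, $\pi_1$ is trivial
over every rational curve, so it is trivial. Then $\pi_2$ is the other
projection.
\end{proof}

So we assume that $s,t>0$. For a variety $V$ of dimension $N$ with
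$c_N(V)\ne0$, and a divisor class $\xi$, put
$\mu_V(\xi)=\xi\,c_{N-1}(V)/c_N(V)$. For projective bundles the next two
results and their proofs are in \cite[Lemma 2.4]{RZ}; see also
\cite[\S3]{JL}.

\begin{lemma}\label{mean}
We have $2(1-st)\,\mu_{Y_1}(H_1)=D_{F_2}+tD_{F_1}$. For a flag variety $F$
of Picard number one, $2\mu_F(\sO(1))=D_F$.
\end{lemma}
\begin{proof}
Let $\pi:V\to V'$ be a flag bundle with connected structure group and
with fibre $F$ of dimension $m$. Put $N'=\dim V'$. Then
$$c_{N-1}(V)=c_m(T_\pi)\,c_{N'-1}(V')+c_{m-1}(T_\pi)\,c_{N'}(V').$$
So $\mu_V\circ\pi^*=\mu_{V'}$. The class $\pi_*(c_1(T_\pi)c_m(T_\pi))$
vanishes, because a semisimple group has no characteristic classes in
$H^2$. So $\mu_V(c_1(T_\pi))=\mu_F(c_1(F))$.

On $G/B$ this shows that $\mu$ takes the value $1$ on each simple root,
which proves the second statement. For the first, apply $\mu_X$ to
$(1-st)H_1=\tau_2+t\tau_1$.
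\end{proof}

\begin{proposition}\label{finite}
$st<1$.
\end{proposition}
\begin{proof}
By Lemma \ref{mean}, $st\ne1$. Grade $A=H^*(X,\C)$ by half the degree. If
$P$ is the parabolic subgroup of $G_\nu$ then
$A=H^*(Y_\nu)\otimes_{H^*(BG_\nu)}H^*(BP)$. Write $H^*(Y_\nu)$ as a
quotient of a graded polynomial ring $R'_\nu$ over $H^*(BG_\nu)$ whose
only variable of degree one is $H_\nu$. Put
$$R_\nu=R'_\nu\otimes_{H^*(BG_\nu)}H^*(BP),\qquad
R=R_1\otimes_{\mathrm{Sym}\,A^1}R_2.$$
Then $R$ is obtained from the polynomial ring $R_\nu$ by adjoining
variables, which can be chosen to map to zero in $A$. Adjoin them to
$R'_\nu$ as well.

Now $R$ is finite and free over each $R'_\nu$, and $\ker(R\to A)$ is
generated by a finite set $\mathcal I_\nu$ of homogeneous elements of
$R'_\nu$. The trace of $\tau_\nu$ to $R'_\nu$ is zero, since it lies in
$H^2(BG_\nu)$. So the average of $H_2$ over a fibre of
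$\Spec R\to\Spec R'_1$, counted with multiplicity, is $sH_1$.

Let $\Omega_\epsilon$ be the set of points of $\Spec R$ where
$|f|\le\epsilon$ for all $f\in\mathcal I_1\cup\mathcal I_2$. Since $A$ is
finite-dimensional, these are compact neighbourhoods of the origin that
shrink to it as $\epsilon\to0$. Let $M_\nu>0$ be the maximum of $|H_\nu|$
on $\Omega_\epsilon$.

Suppose that $w\in\Omega_\epsilon$ and that $w'$ lies in the same fibre
over $\Spec R'_1$. Then $w'$ also tends uniformly to the origin. Writing
$f\in\mathcal I_2$ as $\sum_{g\in\mathcal I_1}a_gg$ gives
$$f(w')-f(w)=\sum_g\bigl(a_g(w')-a_g(w)\bigr)g(w)=o(\epsilon).$$
So rescaling by a factor $1-o(1)$ takes $w'$ into $\Omega_\epsilon$, and
$|H_2(w')|\le(1+o(1))M_2$. Averaging over $w'$ gives
$sM_1\le(1+o(1))M_2$. By symmetry $tM_2\le(1+o(1))M_1$. So $st\le1$.
\end{proof}
\section{Minuscule fibrations}

Say that $\pi_1$ is \emph{minuscule} if $\lambda_1(\ell_2)$ is a minuscule
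coweight for every $\ell_2$. Since the highest root lies in $\Phi_{F_1}$,
this means that $H^1(\ell_2,T_1)=0$ for every $\ell_2$.

\begin{lemma}\label{model}
If $X$ is a flag variety then $\pi_1$ or $\pi_2$ is minuscule. If
$\Aut^0(X)$ is simply laced then both are.
\end{lemma}
\begin{proof}
Write $X=G/P_{i,j}$. By semicontinuity it is enough to check the
$B$-stable line, that is, that $\la\beta,\alpha_j^\vee\ra\ge-1$ for the
roots $\beta$ in the fibre of $\pi_1$. This holds if $\alpha_j$ is long.
If both nodes are short, let $i$ be the one further from the multiple
bond. Then all these $\beta$ are short.
\end{proof}

\begin{proposition}\label{good}
If $\pi_1$ is minuscule then $X$ is a flag variety.
\end{proposition}
\begin{proof}
Write $Y=Y_1$ and $F=F_2$. Let $M$ be the smooth connected projective
variety of lines $\ell_2$. They are free in $X$, so their images in $Y$
are free. The map from $M$ to the stack of stable maps to $Y$ is proper,
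and it is smooth since $H^1(\ell_2,T_1)=0$. Its image is thus a connected
component with no reducible members, and hence with no multiple covers.
By Theorem \ref{JL}, $Y=G/P$ with $G=\Aut^0(Y)$. The stable maps to $Y$ of
a given degree form a connected space \cite{KP}, so the images of the
$\ell_2$ are exactly the lines of $Y$.

A minuscule type is determined by the topology of the bundle, so
$\lambda_1$ is constant. Put $\Pi=\Pi(\lambda_1)$. The lines $\ell_2$ that
meet a given fibre $F_1$ form a variety $B$, which is a $C_F$-bundle over
$F_1$ and a $\Pi$-bundle over $C_Y$.

We shall show that
\begin{equation}\label{vanish}
H^0(F,T_1)=H^1(F,T_1)=0
\end{equation}
for every fibre $F$ of $\pi_2$. Then $H^0(X,T_1)=H^1(X,T_1)=0$, so that the
universal cover of $G$ acts on $X$. It preserves both fibrations, and we
shall also show that $P$ is transitive on $F_1$.

Suppose that $\Pi$ is a point. Then $T_1(1)$ is trivial on all lines of
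$F$, so it is trivial on $F$, and \eqref{vanish} follows. There is a
smooth equivariant map $C_Y=B\to F_1$ with connected fibres. By
\S\ref{lines}, either $P$ is transitive on $C_Y$ or this map is the
projection that belongs to the tail. In both cases $P$ is transitive on
$F_1$.

Now suppose that $\dim\Pi>0$.

\emph{Step 1: a smaller variety.} A line $\ell_1\subseteq\Pi$ gives a map
$\ell_1\times\ell_2\to X$. Its rulings $\ell_1\times\{p\}$ are minimal
sections of the $F$-bundle over $\ell_1$, and so are constant in
$\ell_1\times\Pi(\lambda_2)$. Hence the lines $\{p\}\times\ell_2$ are all
special or all non-special.

So the $C_F^0$-bundle $B^0\subseteq B$ is a $\Pi$-bundle over a smooth
subvariety $K^0$ of $C_Y$. Since $\Pi$ embeds in $F_1$, which has Picard
number one, these two fibrations make $B^0$ chain connected. By
induction $B^0$ is standard. Let $B'$ be its indecomposable factor that
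dominates $F_1$. It is not $\Ott$, because for $F_1=Q^5$ the minuscule
coweight makes $\Pi$ a point. So $B'=H/P_J$ with $H$ simple and adjoint,
$F_1=H/P_u$ for some $u\in J$, and $\Pi$ is the fibre of
$B'\to K'=H/P_{J-u}$. Here $J\ne\{u\}$, as $\Pi\ne F_1$.

\emph{Step 2: vanishing on $C_F^0$.} Let $S$ be the restriction to $C_F^0$
of the tangent bundle of $B^0\to K^0$. We claim that $H^0(S)=H^1(S)=0$.
The highest weights of the irreducible pieces of $S$ are positive roots
$\beta$ that involve $u$ and are supported in the diagram $\Delta$ of
$\Pi$. Such a root is negative on a node adjacent to its support, so
$H^0(S)=0$.

By Bott's theorem, $H^1(S)\ne0$ requires $\la\beta,\gamma^\vee\ra\le-2$ for
some $\gamma\in J-u$ adjacent to $\Delta$. Then $\beta$ is long and
$\gamma$ is short. If $H=G_1$ then $\gamma$ is the node of the minuscule
coweight $\lambda_1$, which is long. Otherwise $H/P_u$ is an exceptional
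pair. For $B_m/P_m$ and $G_2/P_1$ the only short node is $u$, and for
$C_m/P_1$ all roots of $\Delta$ are short. This proves the claim.

\emph{Step 3: vanishing on $F$.} Take $z\in F$. The fibre of $S$ at a
special line $\ell$ through $z$ is $H^0(\ell,T_1)\subseteq T_{1,z}$. The
value at $z$ of a section of $T_1|_F$ is thus a section of $S$, so it is
zero.

Consider an extension $0\to T_1\to T'\to\sO_F\to0$. It splits over each
$\ell$. The values at $z$ of these splittings form an $S$-torsor over
$C_F^0$, contained in $C_F^0\times T'_z$. By Step 2 this torsor has a
unique section, which is a constant vector because $C_F^0$ is projective.
By cohomology and base change the vector depends algebraically on $z$.
So the extension splits, and \eqref{vanish} is proved.

\emph{Step 4: transitivity.} Now $P$ acts on $B^0$, and $K^0$ is a
$P$-stable flag variety in $C_Y$. So $K^0=C_Y^0$, and $K'$ is its factor for
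some branch $c$ of $Y$. As $H$ acts faithfully on $K'$, the group $P$ acts
on $B'$, and so on $F_1$, through $L_c\subseteq H\subseteq\Aut^0(K')$.

If $L_c\ne H$ then $(L_c,K')$ is an exceptional pair. The highest root of
$L_c$ then has degree at most $-2$ on the $B$-stable line of $Y$. It gives
a summand of the adjoint bundle of $\pi_1$ over that line, which is
impossible since $\lambda_1$ is minuscule. So $L_c=H$, which is transitive
on $F_1$.
\end{proof}

\section{Jumping lines}

In this section we prove the following, which completes the case of two
fibrations.

\begin{proposition}\label{bad}
If neither $\pi_1$ nor $\pi_2$ is minuscule then $X\cong\Ott$.
\end{proposition}

Assume that neither is minuscule. By Lemma \ref{model}, $X$ is not a flag
variety. By Proposition \ref{finite} we can suppose that $s<1$. Write
$Y=Y_1$ and $F=F_2$.

\subsection{Reduction to a projective bundle}

\begin{lemma}\label{base}
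$Y$ is a flag variety, and its lines are the images of the $\ell_2$.
\end{lemma}
\begin{proof}
Take a non-constant map $\P^1\to Y$ of least degree and a minimal section
$\gamma$ over it. Put $k=H_1.\gamma\in(0,1]$ and $l=H_2.\gamma\ge0$. Since
$\tau_1.\gamma\le0$ we have $l\le sk<1$, and so
$\tau_2.\gamma\ge(1-st)k>0$.

Therefore $\gamma$ is not minimal as a section of the pull-back of
$\pi_2$. So $\gamma\equiv\gamma'+\nu\ell_2$ for a section $\gamma'$ and an
integer $\nu\ge1$. Then $k=1$ and $\gamma'$ maps into a fibre of $\pi_1$.
Thus $l=H_2.\gamma'$ is an integer, so $l=0$ and $\gamma$ is a line
$\ell_2$. All rational curves of least degree on $Y$ are therefore free,
and Theorem \ref{JL} applies.
\end{proof}

\begin{lemma}\label{PE}
$X$ is the bundle $\P(E)$ of lines in a vector bundle $E$ on $Y$ of rank
$n$, with $\sO(1)=H_2$ and $c_1(E)=-dH_1$, where $2\le d<n$. In particular
$s=d/n$.
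\end{lemma}
\begin{proof}
Let $\theta$ be the highest root of $G_1$. Outside type $A$, the weight
$2\varpi_i-\theta$ is a non-negative combination of simple roots, by
inspection. This would give $\la\theta,\lambda_1\ra\le2s<2$ for every
$\ell_2$, so that $\pi_1$ would be minuscule. So $F_1=\Gr(i,n)$. Since $Y$
has trivial Brauer group, $X=\Gr(i,E)$. Let $S$ and $Q$ be the
tautological sub-bundle and quotient.

On a line $\ell_2$ let $u_a$ be the degrees of the summands of $S$ and
$v_b$ those of $Q$. By Lemma \ref{sections} there is an integer $w$ with
$v_b\le w\le u_a$ for all $a,b$. Then
$$n>ns=(n-i)\sum(u_a-w)+i\sum(w-v_b),$$
so one of the two sums vanishes. Take a line whose type is not
minuscule. After dualizing and twisting $E$, we can assume that on this
line $S$ is trivial and $Q$ has degree $-d\le-2$. Then $id<n$. It remains
to show that $i=1$.

Suppose that $i\ge2$, so that $n>2i$. If $S$ were non-trivial on some
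$\ell_2$ then all $v_b\le-1$ there, giving $i(n-i)\le id<n$, which is
false. So $S$ is trivial on the fibres of $\pi_2$, and $S=\pi_2^*S'$.

Now $\P(S)$ has flag fibrations over $\P(E)$ and $\P(S')$, with fibres
$\Gr(i-1,n-1)$ and $F$. Its tautological line bundle is numerically
trivial on the classes. So a fibre $\P^{n-1}$ of $\P(E)\to Y$ maps finitely
to the space of classes, and the classes have dimension at most
$\dim X+i-n<\dim X$. By induction they form a bundle with standard
fibre.

Every $\ell_1$ and every $\ell_2$ lifts to a line in a fibre of the
corresponding new fibration. On these lifts the other relative tangent
bundle is $T_2|_{\ell_1}$, respectively $Q^{\oplus(i-1)}|_{\ell_2}$. So
neither fibration of a class is minuscule, and the classes are $\Ott$ by
Lemma \ref{model}. Then $n=4$, against $n>2i$.
\end{proof}

\subsection{The key lemma}

Put $K=C_Y$, $C=C_F$ and $e=n-d\ge1$. Computing $-K_X.\ell_2$ in two ways,
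and using Proposition \ref{finite} and Lemma \ref{mean}, we get
\begin{gather}
r_Y=r_F+d,\label{index}\\
td<n,\quad\text{that is,}\quad (t-1)d<e,\label{fin}\\
D_Y\Bigl(1-\frac{td}n\Bigr)=D_F+t(n-1).\label{trace}
\end{gather}

On a line $\ell$ of $Y$ the summands of $E$ have degree at most $0$, and
the lifts of $\ell$ are parametrized by $\Pi_\ell=\P(H^0(\ell,E))$. Its
dimension is $e-1+h^1(\ell,E)$. Since $\pi_1$ is not minuscule there are
\emph{jumping} lines, where $h^1(\ell,E)>0$. Fix a point $y$ on one of
them and identify $K$ with the variety of lines through $y$.

The spaces $H^1(\ell,E(-y))$ form a bundle $R$ of rank $d$ on $K$. The
coboundary $E_y\otimes\sO_K\to R$ has kernel $H^0(\ell,E)$ and cokernel
$H^1(\ell,E)$ at $\ell$. So the variety $B$ of lines $\ell_2$ that meet
$\P(E_y)$ is the zero scheme in $K\times\P(E_y)$ of a section of
$R\boxtimes\sO(1)$. It is also a $C$-bundle over $\P(E_y)$, of codimension
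$d$ by \eqref{index}. Therefore:
\begin{quote}
\emph{every non-zero $v\in E_y$ gives a transverse section of $R$, whose
zero locus is a copy of $C$.}
\end{quote}
These copies of $C$ cover $K$. Write $p(V)=\sum b_{2k}(V)q^k$ and
$[k]=p(\P^{k-1})$.

\begin{lemma}[the key lemma]\label{key}
\leavevmode
\begin{enumerate}
\item There is a non-empty smooth projective scheme $J$ such that
$[n]\,p(C)=[e]\,p(K)+q^ep(J)$. In particular $(n-d)\chi_Y<n\chi_F$.
\item $H^2(K,\Q)\to H^2(C,\Q)$ is an isomorphism. So $Y$ and $F$ have the
same number of branches, and this number is positive.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $J\subset\P(R^\vee)$ be the base scheme of the $n$ sections of
$\sO(1)$ given by $E_y$. If a non-zero combination $v$ of these had zero
differential at a point of $J$, then $v$ would not be transverse as a
section of $R$. So $J$ is smooth.

Its fibre over $\ell$ is $\P(H^1(\ell,E)^\vee)$. Stratifying $K$ by
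$h^1(\ell,E)$ gives $[B]=[K][\P^{e-1}]+[\mathbb A^e][J]$ in the
Grothendieck ring of varieties. The cohomology of $B$ and of $K$ is of
Tate type. Taking Hodge polynomials shows that the same holds for $J$ and
gives the identity. Put $q=1$ to get the inequality.

(2) The map $H^2(K)\to H^2(B)$ is injective. The kernel of
$H^2(B)\to H^2(C)$ is spanned by $H_2$, which is non-zero on $\Pi_\ell$ for
a jumping line. So $H^2(K)\to H^2(C)$ is injective. On the other hand
$H^*(X)\to H^*(F)$ is surjective and kills $H_2$, so that
$b_2(K)=b_4(Y)\ge b_4(F)=b_2(C)$. Finally $\dim K\ge d>0$.
\end{proof}

Fix a jumping line $\ell$ through $y$ and a line $\ell_1\subseteq\Pi_\ell$,
and put $\lambda=\lambda_2(\ell_1)$. We get a map $\ell_1\times\ell\to X$,
so that $\Pi(\lambda)$ contains a line and $\la\alpha_j,\lambda\ra=0$.
Classes from $H^4(Y_1)$ and $H^4(Y_2)$ vanish on this surface. Since
\begin{equation}\label{ch}
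\ch T_1+\ch T_{Y_1}=\ch T_2+\ch T_{Y_2},\qquad \ch T_1=\exp(H_2)\ch E-1,
\end{equation}
we get $\ch_2(T_2).(\ell_1\times\ell)=-d$. That is,
\begin{equation}\label{quadric}
d=\sum_{\beta\in\Phi_F}\la\beta,\alpha_j^\vee\ra\la\beta,\lambda\ra.
\end{equation}
If $F$ has one branch then $H^4(BP_j)=\Q\tau_2^2\oplus H^4(BG_2)$. So
$2\ch_2T_2\equiv\delta_F\tau_2^2$ modulo $H^4(Y_2)$, and therefore
\begin{equation}\label{delta}
t=d/\delta_F.
\end{equation}

\subsection{The case $t<1$}

\begin{lemma}\label{small}
If $t<1$ then $X\cong\Ott$.
\end{lemma}
\begin{proof}
Everything above now applies with $\pi_1$ and $\pi_2$ exchanged. So
$F_1=\P^m$, with $m=n-1$, and $F=\P^a$. By \eqref{delta}, $t=d/(a+1)$. So
the integer $d$ is the same on both sides, and $a,m\ge d$.

Suppose that $a>d$; the calculation that follows is modelled on
\cite[Lemmas 2.7 and 2.8]{RZ}. A jumping line of $Y_2$ has a plane of
lifts, which gives a map $\ell_1\times\P^2\to X$. On this product the
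coefficient of $H_2$ in \eqref{ch} shows that $\ch E=-d\exp(H_1)$ up to a
constant. So on the plane
$$\ch T_Y=\ch T_2-\ch T_1=(a+1+d)\exp(H_1),$$
again up to constants. Thus $\delta_Y=r_Y$, and the tables give
$Y=\P^{a+d}$.

Then $T_1|_F$ has Chern class $(1+H_1)^{-d}$, so that its rank $m$ is at
least $a$. In particular $m>d$, and by symmetry $a\ge m$. So $s=t$, and
\eqref{trace} becomes $(a+d)(a+1-d)=a(a+1)$. This says that $d^2=d$, which
is false.

Hence $a=d$ and, by symmetry, $m=d$. Now \eqref{index} and \eqref{trace}
give $r_Y=2a+1$ and $D_Y=a(a+1)$. In the tables this occurs, for $a\ge2$,
only when $a=2$ and $Y=Q^5$. The same holds for $Y_2$. So $X$ is a Fano
sevenfold with two $\P^2$-fibrations over $Q^5$, and $X\cong\Ott$ by
Kanemitsu's theorem.
\end{proof}

For the rest of the section we assume that $t\ge1$, and derive a
contradiction.

\subsection{One branch}

\begin{lemma}\label{gap}
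$D_Y-\chi_Y>2$.
\end{lemma}
\begin{proof}
Put $u=1-d/n\in(0,1)$. Since $t\ge1$, \eqref{trace} gives
$uD_Y\ge D_F+2$. The key lemma gives $u\chi_Y<\chi_F\le D_F$.
\end{proof}

\begin{lemma}
$F$ has more than one branch.
\end{lemma}
\begin{proof}
Otherwise $F$ and $Y$ both appear in the tables. We have $r_Y\ge5$, and so
by Lemma \ref{gap} $Y$ is one of $\LG_N$, $F_4/P_1$, $E_7/P_2$, $E_8/P_1$
and $E_8/P_2$.

If $Y=\LG_N$ then $L$ is divisible by $2$ on $K$, and so on $C$. So
$F=\LG_{N-d}$ and $t=d$, and the key lemma gives $n<N$. The left side of
\eqref{trace} is then less than $N^2-d^2N<(N-d)^2=D_F$, which is absurd.

In the four other cases $F$ determines $d$ and $t$, by \eqref{index} and
\eqref{delta}. We have
$$d\ge2,\qquad t\ge1,\qquad D_F<D_Y,\qquad td<n,\qquad (n-d)\chi_Y<n\chi_F.$$
Here are all the solutions, together with a lower bound for
$f=n(D_F+t(n-1))/(n-td)$ over the given range of $n$.
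\[
\begin{array}{cc|cccc|c}
Y&D_Y&F&d&t&n&f\ge\\\hline
F_4/P_1&22&\P^3&4&1&5,6&24\\
&&Q^5&3&1&4,5&25\\\hline
E_7/P_2&49&\P^6&7&1&8&104\\
&&Q^8&6&1&7&98\\
&&S_6&4&1&5,6&60\\
&&E_6/P_2&3&1&4,5,6&54\\\hline
E_8/P_1&92&\P^{10}&12&12/11&14&372\\
&&Q^{12}&11&11/10&13&364\\
&&S_9&7&7/4&13,14,15&330\\
&&S_{10}&5&5/4&7,\dots,16&104\\
&&E_7/P_1&6&6/5&8,\dots,11&133\\\hline
E_8/P_2&136&S_7&5&5/4&7&266\\
&&E_7/P_2&3&3/2&5,6,7&162
\end{array}
\]
In each row $f>D_Y$, whereas \eqref{trace} says that $f=D_Y$.
\end{proof}

\subsection{Several branches}

Call a branch $c$ of $F$ \emph{matched} if the projection $C\to C_c$ is
defined and there is a branch of $Y$, with projection $K\to K_c$, such
that $C\subset K$ induces an embedding $C_c\hookrightarrow K_c$. Let $d_c$
be its codimension.

\begin{lemma}\label{match}
If $\alpha_j$ is long and all $m_c=1$, then the same is true for $Y$ and
every branch is matched. If $m_c=2$ then $c$ is matched. If $\alpha_j$ is
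short then the tail is matched.
\end{lemma}
\begin{proof}
By the key lemma the generators of the nef cone of $K$ restrict to
independent nef classes on $C$, and $L$ restricts to $L$. If $L$ is the sum
of the generators on $C$, it follows that the same holds on $K$ and that
generators restrict to generators. If $m_c=2$, it follows that some
generator restricts to $\eta_c$ or $2\eta_c$; in the second case the other
generator restricts to the other generator.

The copies of $C$ cover $K$, so a class that is not big on $C$ is not big
on $K$. This gives the projections $K\to K_c$ and the maps $C_c\to K_c$.
In each case either $C_c$ is a projective space that is mapped linearly,
or $C\subset K$ is a product of such maps. So they are embeddings.
\end{proof}

The proof depends only on cohomology classes, so the matching is the
same for all $y\in Y$ and all $v$.

\begin{lemma}\label{bound}
If $c$ is matched then $d_c>0$, $e\le\dim C_c$, and $\lambda$ is non-zero
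on some node of $c$.
\end{lemma}
\begin{proof}
Write $Y=G/P_k$, and suppose that $d_c=0$. Let $\widetilde X\to X$ be the
bundle with fibre $C_c$ and $\widetilde Y=G/P_{k,k_c}\to Y$ the bundle with
fibre $K_c$. Then $\widetilde X=X\times_Y\widetilde Y$.

Besides $\widetilde X\to\widetilde Y$, the variety $\widetilde X$ has a
flag fibration given by $G_2/P_{j,j_c}\to G_2/P_{j_c}$, whose lines are the
lifts of the $\ell_2$. They map to lines in the fibres $Y'$ of
$\widetilde Y\to G/P_{k_c}$. So the classes for these two fibrations are
the fibres $X'=\P(E|_{Y'})$ of $\widetilde X\to G/P_{k_c}$. By induction
this is a bundle with standard fibre. Its structure group is
$H=\Aut^0(X')\subseteq\Aut^0(Y')$. Since every $\ell_2$ lifts, $X'\to Y'$
has a jumping line.

Let $L'$ be the Levi factor of $G$ that acts on $Y'$. By Lemma
\ref{reduction}, $G$ acts on $\widetilde X$ and $L'\subseteq H$. By
\S\ref{lines}, and because $L'$ is not of type $G_2$, either $H=L'$ or $H$
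is simply laced. In either case $X'\ne\Ott$, so $X'$ is a flag variety,
and Lemma \ref{model} then gives $H=L'$. So $G$ is transitive on
$\widetilde X$. But $X$ is not a flag variety. Hence $d_c>0$.

On $\Pi_\ell\subset B$ the tangent spaces to $C$ and $K$, and to $C_c$ and
$K_c$, give exact sequences of vector bundles
$$0\to\mathcal T\to\sO^{\dim K}\to\sO(1)^{d}\to0,\qquad
0\to\mathcal T_c\to\sO^{\dim K_c}\to N_c\to0,$$
and the first maps onto the second. So $N_c$ is ample and non-zero. Its
Segre classes are positive, so $\mathcal T_c$ has a non-zero Chern class
in degree $\dim\Pi_\ell\ge e$. Thus $e\le\dim C_c$. Also $\mathcal T_c$ has
negative degree on $\ell_1$, so that the $C_c$-bundle over $\ell_1$ is not
trivial. That is, $\lambda$ is non-zero on $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bad}]
It remains to exclude the case where $t\ge1$ and $F$ has several
branches. Lemma \ref{bound} bounds $e$ from above, and it bounds
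$t=\la\varpi_j,\lambda\ra$ from below by entries of the inverse Cartan
matrix of $G_2$. In the first four cases below these bounds contradict
\eqref{fin}, since $d\ge2$.

\begin{enumerate}
\item $F=B_N/P_{N-1}$ or $F_4/P_2$. The branch with $m_c=2$ gives $t\ge2$
and $e\le2$.

\item $F=F_4/P_3$. The tail gives $t\ge3$ and $e\le1$.

\item $F$ is of type $E$. Each branch contributes at least $4/3$ to $t$,
and some $C_c$ has dimension at most $3$. So $t\ge8/3$ and $e\le3$.

\item $F$ is any other Grassmannian of isotropic $a$-planes in an
orthogonal space of dimension at least $7$. The branch $\{1,\dots,a-1\}$
contributes at least $1$ to $t$, and another branch at least $a/2$. So
$t\ge1+a/2$ and $e\le a-1$.

\item $F=\IG(a,2b)$. Again $e\le a-1$, and the previous argument applies
unless $\lambda$ is supported on the tail. In that case \eqref{quadric}
gives $t=d$.

The special lines form a divisor in $B$, cut out by the restriction of
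the symplectic form to $V_{a+1}/V_{a-1}$, where $V_{a-1}\subset V_{a+1}$
is the flag that defines a line. For a line in $\Pi(\lambda)$ the
coweight $\lambda$ acts trivially on this space. So the divisor has
degree zero on $\ell_1$. Since $b_2(B)=b_2(K)+1$, it gives an effective
class on $K$. This class is not nef on $C$, so $K$ is not a flag variety.

As $\dim K_1\ge a\ge2$, we have $Y=\IG(k,2N)$, where $k=a+d_1$. Here
$d_1\le d$, since $N_1$ is a quotient of $\sO(1)^d$. Also $n<a+d$,
$D_Y=k(r_Y-1)$ and $D_F=a(r_F-1)$. The left side of \eqref{trace} is thus
at most
$$(a+d-d^2)(r_Y-1)=D_F+ad-d(d-1)(r_Y-1)<D_F,$$
which is absurd.

\item $F=\Gr(a,a+b)$ with $a,b\ge2$. Then
$C=\P^{a-1}\times\P^{b-1}\subset K_1\times K_2$, and
$N_1\oplus N_2=\sO(1)^d$. So $\mathcal T_c$ has degree $-d_c$ on $\ell_1$,
which gives
$$d=d_1+d_2,\qquad t=\frac{bd_1+ad_2}{a+b}.$$
By Lemma \ref{gap}, $Y$ is not a Grassmannian. So $K_2$, say, is not a
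projective space, and then $K_1$ is. A linear subspace of $K_2$ has at
most half its dimension, so $d_2\ge\max(2,b-1)$. By \eqref{fin},
$$a(d_2^2-1)\le(a+b)(t-1)d<(a+b)e\le(a+b)(\min(a,b)-1)\le2a(b-1).$$
Hence $d_2=2$, $b=3$ and $K_2=Q^4$. Also $3a<(a+3)e$, so that $e=2$ and
$a\ge3$. The coefficient of $q^2$ is now $6$ in both $[n]\,p(C)$ and
$[2]\,p(K)$. So $J$ is empty, against the key lemma.\qedhere
\end{enumerate}
\end{proof}

\section{Three or more fibrations}\label{many}

Discard fibrations until $I$ is minimal among the sets that make $X$
chain connected. By what has been proved we can assume that $|I|\ge3$.

For a non-empty proper subset $J\subset I$, induction gives a bundle
$X\to X/J$ with standard fibre $X_J$ and semisimple structure group. Join
$i$ to $j$, and write $i\sim j$, if $X_{ij}\ne F_i\times F_j$. By Lemma
\ref{product}, for $i\ne j$ we have $\tau_i.\ell_j\le0$, with strict
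inequality exactly when $i\sim j$. The indecomposable factors of $X_J$
correspond to the components of $J$.

\begin{lemma}
If the graph $I$ is disconnected then $X$ is standard.
\end{lemma}
\begin{proof}
Write $I=J\sqcup J'$, with no edges between the two non-empty parts and
with $|J'|\ge2$. For $j\in J'$ we have $X_{J\cup j}=X_J\times F_j$. So the
bundle $X\to X/J$ is trivial on the fibres of the flag fibrations
$X/J\to X/(J\cup j)$, which make $X/J$ chain connected.

Its associated vector bundles descend along each of these, and so become
trivial on a Bott--Samelson variety that dominates $X/J$. So they and
their duals are nef, and they are trivial on rational curves. Therefore
$X=X_J\times X/J$, and both factors are standard by induction.
\end{proof}

Now assume that the graph is connected.

\begin{lemma}\label{quot}
For each $k\in I$, the variety $Y_k$ is either $\Ott$ or a flag variety
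of a simple group. No $X_{ij}$ is $\Ott$.
\end{lemma}
\begin{proof}
The flag fibrations $Y_k\to X/\{k,i\}$ make $Y_k$ chain connected, so it is
standard by induction. Since $X\to X/\{k,i\}$ has semisimple structure
group, a linear relation between relative canonical classes that holds
on its fibre holds on $X$. So the relative anticanonical class of
$Y_k\to X/\{k,i\}$ is a positive multiple of
$\tau_i-(\tau_i.\ell_k)\tau_k$, by Proposition \ref{finite}. For
$j\ne i,k$ this is negative on $\ell_j$ if $i\sim j$ or $i\sim k\sim j$. So
the graph of $Y_k$ is connected, and $Y_k$ is indecomposable.

If $X_{ij}=\Ott$ then $Y_i\to X/\{i,j\}$ is a $Q^5$-bundle with structure
group of type $G_2$. So $Y_i$ is not $\Ott$, and is a flag variety of a
simple group. By Lemma \ref{reduction} the Levi factor that acts
transitively on $Q^5$ has type $G_2$. No proper Levi subgroup has such a
factor.
\end{proof}

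\begin{proposition}
If the graph $I$ is connected then $X$ is a flag variety.
\end{proposition}
\begin{proof}
Choose $k\sim k'$. The group $H=\Aut^0(X_{kk'})$ is simple and has at most
one node that gives an exceptional pair. So we can label $k$ and $k'$ in
such a way that $H=\Aut^0(X_{kk'}/k)$. Since $X_{kk'}$ is rigid, it follows
that $H^0$ and $H^1$ of $T_k$ vanish on $X_{kk'}$, and so on $X$. Hence the
universal cover $G$ of $\Aut^0(Y_k)$ acts on $X$.

Suppose that $Y_k=\Ott$, so that $I=\{k,k',l\}$. Then $X_{kk'}/k=\P^2$, so
$X_{kk'}$ is the variety of flags in $\P^2$. Thus $X=\P(T')$, where $T'$ is
one of the two relative tangent bundles of $\Ott$. Over a fibre $\P^2$ of
the other fibration of $\Ott$ this $\P^1$-bundle is the flag variety
$X_{kl}$, so it is $\P(T_{\P^2})$ or is trivial. Since $T'$ has degree $-2$
on the lines of that fibre, it is trivial. Then $\Ott$ has a minuscule
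fibration, against Proposition \ref{good}.

So $Y_k=G/P_J$, where $G$ is simple and $J=I-k$. For $j\in J$ let $L_j$ be
the simple Levi factor of $G$ that is transitive on $X_{kj}/k$. It acts on
$X_{kj}$. If $j\sim k$ and $L_j$ maps onto $\Aut^0(X_{kj})$, then $G$ is
transitive on $X$ and we are done.

Otherwise $(L_j,X_{kj}/k)$ is an exceptional pair for every $j\sim k$.
Then $j$ is a short node and the diagram of $L_j$ contains the multiple
bond. Two such nodes would lie on opposite sides of that bond, which is
impossible. So $k'$ is the only neighbour of $k$.

Choose $l\in J-k'$ adjacent to the diagram of $L_{k'}$. Over the
corresponding line in $Y_k$, the type of $\pi_k$ is induced by the image
$\nu$ of $\alpha_l^\vee$ under $L_{k'}\to H$. This map is
$C_m\to A_{2m-1}$ or $B_m\to D_{m+1}$, so $\nu$ is non-zero and is fixed by
the diagram involution of $H$. That involution moves the node $k'$, so
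$\nu$ is not a multiple of $\varpi_{k'}^\vee$.

The complement of $k'$ in the diagram of $H$ is connected, and $F_k$ is a
flag variety of the corresponding group. So the type of $\pi_k$ over this
line is not zero. But $X_{kl}=F_k\times F_l$, a contradiction.
\end{proof}

This completes the induction, and the proof of Theorem \ref{main}.

\begin{thebibliography}{OSCWW}

\bibitem[AW]{AW} M. Andreatta and J. A. Wi\'sniewski, \emph{On manifolds
whose tangent bundle contains an ample subbundle}, Invent. Math. 146
(2001).

\bibitem[BdS]{BdS} I. Biswas and J. P. P. dos Santos, \emph{On the vector
bundles over rationally connected varieties}, C. R. Math. Acad. Sci.
Paris 347 (2009).

\bibitem[De]{De} M. Demazure, \emph{Automorphismes et d\'eformations des
vari\'et\'es de Borel}, Invent. Math. 39 (1977).

\bibitem[GSB]{GSB} I. Grojnowski and N. I. Shepherd-Barron,
\emph{Recognizing flag varieties and reductive groups}, arXiv preprint
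(2025).

\bibitem[HM1]{HM1} J.-M. Hwang and N. Mok, \emph{Deformation rigidity of
the 20-dimensional $F_4$-homogeneous space associated to a short root},
in Algebraic transformation groups and algebraic varieties, Springer
(2004).

\bibitem[HM2]{HM2} J.-M. Hwang and N. Mok, \emph{Prolongations of
infinitesimal linear automorphisms of projective varieties and rigidity
of rational homogeneous spaces of Picard number 1 under K\"ahler
deformation}, Invent. Math. 160 (2005).

\bibitem[JL]{JL} T. Jiang and J. Li, \emph{Homogeneity of convex
rationally connected varieties}, arXiv:2612.40929.

\bibitem[Ka1]{Ka1} A. Kanemitsu, \emph{Extremal rays and nefness of
tangent bundles}, Michigan Math. J. 68 (2019); arXiv:1605.04680.

\bibitem[Ka2]{Ka2} A. Kanemitsu, \emph{Mukai pairs and simple
$K$-equivalence}, Math. Z. 302 (2022).

\bibitem[KP]{KP} B. Kim and R. Pandharipande, \emph{The connectedness of
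the moduli space of maps to homogeneous spaces}, in Symplectic geometry
and mirror symmetry, World Scientific (2001).

\bibitem[LM]{LM} J. M. Landsberg and L. Manivel, \emph{On the projective
geometry of rational homogeneous varieties}, Comment. Math. Helv. 78
(2003).

\bibitem[ORSC]{ORSC} G. Occhetta, E. A. Romano and L. E. Sol\'a Conde,
\emph{Manifolds with two projective bundles structures}, Proc. Amer.
Math. Soc. 150 (2022).

\bibitem[OSCWW]{OSCWW} G. Occhetta, L. E. Sol\'a Conde, K. Watanabe and
J. A. Wi\'sniewski, \emph{Fano manifolds whose elementary contractions are
smooth $\P^1$-fibrations: a geometric characterization of flag
varieties}, Ann. Sc. Norm. Super. Pisa 17 (2017).

\bibitem[Ot]{Ot} G. Ottaviani, \emph{Spinor bundles on quadrics}, Trans.
Amer. Math. Soc. 307 (1988).

\bibitem[RZ]{RZ} M. Rampazzo and N. Zhang, \emph{A classification of
simple $K$-equivalences by roof type}, arXiv:2612.40882.

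\end{thebibliography}
\end{document}
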